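\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\bS}{\mathbf S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\last}{\mathit{last}}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Comparing What Groups Know, One Walk at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Baltag and Smets that
the logic of \emph{common distributed knowledge} with \emph{comparative
epistemic assertions} is decidable and completely axiomatized. We interpret the
language on arbitrary undirected graphs whose edges are labelled by sets of
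agents. There, ``group $B$ knows at least as much as group $C$'' means that
every $B$-walk is a $C$-walk. Each graph unfolds into an epistemic model, and
each consistent formula holds in a finite graph. The proof needs no
pseudo-model conditions and no Fischer--Ladner closure. The same semantics
embeds the logic into converse PDL.
\end{abstract}

\section{Introduction}

In this paper we reprove the main result of \cite{BS20}. It concerns an
epistemic logic with assertions $B\preceq C$, saying that the pooled knowledge
of group $B$ includes that of group $C$, and operators $Cd_\cB$, expressing
common knowledge among a family $\cB$ of groups, each of which pools its
knowledge. Baltag and Smets showed that this logic is decidable and has a
natural complete axiomatization. From this they obtained complete logics for
actions in which agents read one another's databases.

\medskip

Their proof goes through \emph{pseudo-models}, in which comparisons are extra
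atomic propositions, tied to the accessibility relations by conditions that
mirror the axioms. These conditions have to be established for a canonical
structure and then carried through an unravelling, at the end of which the
extra atoms must be shown to have acquired their intended meaning.

We give comparisons a meaning in the intermediate structure itself. Think of an
edge labelled $F$ as a change of state that goes unnoticed by \emph{exactly}
the agents in $F$. Then $B\preceq C$ says that every sequence of changes
unnoticed by $B$ is unnoticed by $C$. This makes sense in \emph{any} labelled
graph, so there are no conditions to establish or to preserve. It also mentions
only the labels met along walks, which unravelling does not change. The axioms
are needed only to build one finite graph, and subformulas and comparisons
suffice for that.

\medskip

Section~\ref{prelim} recalls the logics. Section~\ref{walks} introduces the
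graph semantics and derives the main theorem from two propositions.
Section~\ref{dynamics} draws the consequences for reading actions, and
Section~\ref{comparison} discusses earlier work. The two propositions are
proved in full in Appendix~\ref{static}, and the dynamic results in
Appendix~\ref{reduction}.

\section{Preliminaries}\label{prelim}

Fix a finite set $A$ of agents and a set $Prop$ of atoms. A \emph{group} is a
subset of $A$; the letters $B,C,C'$ range over groups, and $\cB$ over families
of groups.\footnote{We allow the empty group, with $\sim_\emptyset$ the total
relation. The proofs are unchanged if groups are required to be non-empty. Edge
labels are arbitrary subsets of $A$ under either convention.} The language
$LCd{\preceq}$ is given by
\[
\varphi\ ::=\ p \mid B\preceq C \mid \neg\varphi \mid \varphi\wedge\varphi
\mid Cd_\cB\varphi .
\]
Distributed knowledge is $D_B:=Cd_{\{B\}}$, and common knowledge is
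$C_B:=Cd_{\{\{b\}:b\in B\}}$.

An \emph{epistemic model} $\bS=(S,\sim_a,\underline{\bullet})_{a\in A}$ has an
equivalence relation $\sim_a$ on $S$ for each agent, and a set
$\underline s\subseteq Prop$ of true atoms at each state $s$. Put
\[
{\sim_B}:=\bigcap_{b\in B}{\sim_b},\qquad
{\sim^\cB}:=\Big(\bigcup_{B\in\cB}{\sim_B}\Big)^*,\qquad
s/B:=\{t: s\sim_B t\},
\]
where $*$ is reflexive-transitive closure. Atoms and connectives are read as
usual, and
\[
s\models B\preceq C\ \text{ iff }\ s/B\subseteq s/C,
\qquad\quad
s\models Cd_\cB\varphi\ \text{ iff }\ t\models\varphi
\text{ whenever } s\sim^\cB t .
\]
Table~\ref{axioms} shows the proof system of \cite{BS20}.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\toprule
\textbf{(I)} & \textbf{Classical propositional logic}\\[1mm]
\textbf{(II)} & \textbf{Common distributed knowledge}\\
(Necessitation) & from $\varphi$ infer $Cd_\cB\varphi$\\
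(Distribution) & $Cd_\cB(\varphi\to\psi)\to(Cd_\cB\varphi\to Cd_\cB\psi)$\\
(Fixed Point) & $Cd_\cB\varphi\to
  (\varphi\wedge\bigwedge_{B\in\cB}D_BCd_\cB\varphi)$\\
(Induction) & $Cd_\cB(\varphi\to\bigwedge_{B\in\cB}D_B\varphi)\to
  (\varphi\to Cd_\cB\varphi)$\\
(Negative Introspection) & $\neg Cd_\cB\varphi\to Cd_\cB\neg Cd_\cB\varphi$\\[1mm]
\textbf{(III)} & \textbf{Comparisons}\\
(Inclusion) & $B\preceq C$, for $C\subseteq B$\\
(Additivity) & $(B\preceq C\wedge B\preceq C')\to B\preceq C\cup C'$\\
(Transitivity) & $(B\preceq C\wedge C\preceq C')\to B\preceq C'$\\
(Known Superiority) & $B\preceq C\to D_B(B\preceq C)$\\
(Knowledge Transfer) & $B\preceq C\to(D_C\varphi\to D_B\varphi)$\\
\bottomrule
\end{tabular}
\caption{The system $\mathbf{LCd}{\preceq}$.}\label{axioms}
\end{table}

\runin{Two fragments.}
The language $LD{\preceq}$ has only the modalities $D_B$. Its system consists
of (I), (III) and the $S5$ laws for $D_B$. The language $LDC{\preceq}$ also has
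the modalities $C_B$, and its system adds the first four laws of (II) for them.
We treat the three logics together, writing each modality as $Cd_\cB$ for the
appropriate family. In all three systems every modality is normal, every $D_B$
obeys $S5$, and we have Fixed Point and the \emph{Induction Rule}:
\begin{center}
if $\vdash\eta\to\psi$, and $\vdash\eta\to D_B\eta$ for all $B\in\cB$, then
$\vdash\eta\to Cd_\cB\psi$.
\end{center}
Indeed, Necessitation and Induction give $\vdash\eta\to Cd_\cB\eta$, and
normality does the rest. For a primitive $D_B$, the rule follows from normality
alone and Fixed Point follows from $S5$.

\runin{Soundness.}
Group (II) is sound because $\sim^\cB$ is an equivalence relation that contains
each $\sim_B$ with $B\in\cB$ and is generated by finite chains of such steps.
For Known Superiority, if $s/B\subseteq s/C$ and $t\in s/B$, then
$t/B=s/B\subseteq s/C=t/C$. The rest of (III) is immediate from the semantics
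and the identity $s/(C\cup C')=s/C\cap s/C'$.

\section{Wherever we can walk, so can you}\label{walks}

A \emph{graph} $\bG=(V,R_F,\underline{\bullet})_{F\subseteq A}$ consists of a
set $V$ of vertices, a symmetric relation $R_F$ on $V$ for each $F\subseteq A$,
and a set $\underline s\subseteq Prop$ for each vertex $s$. Nothing else is
required. If $sR_Ft$, we speak of an \emph{edge with label $F$}. Loops and
parallel edges are allowed.

A \emph{walk} from $s_0$ is a sequence $(s_0,F_1,s_1,\dots,F_n,s_n)$ with
$n\ge0$ and $s_{i-1}R_{F_i}s_i$ for all $i$. It is a \emph{$B$-walk} if each
label includes $B$, and a \emph{$\cB$-walk} if each label includes some member
of $\cB$. Truth at a vertex is defined as usual for atoms and connectives, and
by
\[
\begin{array}{lcl}
s\Vdash B\preceq C &\text{ iff }&
 \text{every $B$-walk from $s$ is a $C$-walk},\\[1mm]
s\Vdash Cd_\cB\varphi &\text{ iff }&
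 \text{every $\cB$-walk from $s$ ends at a vertex $t$ with $t\Vdash\varphi$}.
\end{array}
\]

\begin{exam}\label{asgraph}
An epistemic model becomes a graph if we put $sR_Ft$ iff
$F=\{a:s\sim_at\}$. This does not change the truth of any formula. The
$\cB$-walks from $s$ end at exactly the states $t$ with $s\sim^\cB t$. If
$s/B\subseteq s/C$, then a $B$-walk from $s$ stays inside $s/C$, so it is a
$C$-walk. For the converse, consider walks of length one.
\end{exam}

\begin{exam}
In the graph below, $D_{\{a,b\}}p$ holds at the left vertex, since no label
contains both agents. The comparison $\{a\}\preceq\{b\}$ fails there, as the
upper edge shows.
\begin{center}
\begin{tikzpicture}
\node[draw,thick,circle,minimum size=2.3em] (s) at (0,0) {$p$};
\node[draw,thick,circle,minimum size=2.3em] (t) at (3,0) {$\neg p$};
\draw[thick] (s) to[bend left=25] node[above] {$\{a\}$} (t);
\draw[thick] (s) to[bend right=25] node[below] {$\{b\}$} (t);
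\end{tikzpicture}
\end{center}
Both facts would be lost if we read the picture as an epistemic model, because
the two edges would merge. They survive if we first unfold the graph into a
tree.
\end{exam}

For a formula $\varphi$, let $\Sigma(\varphi)$ be the finite set consisting of
the subformulas of $\varphi$ and all comparisons $B\preceq C$. The following two
facts are proved in Appendix~\ref{static}.

\begin{prop}\label{finite}
In each of the three systems, every consistent formula $\varphi$ holds at a
vertex of some graph with at most $2^{|\Sigma(\varphi)|}$ vertices.
\end{prop}

\begin{prop}\label{tree}
For every vertex of every graph, there is a state of an epistemic model that
satisfies the same formulas.
\end{prop}

They yield the main theorem, which comprises Propositions 5.3 and 3.3 of
\cite{BS20}.

\begin{thm}\label{main}
The logics $LCd{\preceq}$, $LDC{\preceq}$ and $LD{\preceq}$ are decidable. For
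each of them, a formula is provable iff it is valid on all epistemic models.
\end{thm}

\begin{proof}
Consider three statements: (1) $\varphi$ is consistent; (2) $\varphi$ holds
somewhere in a graph with at most $2^{|\Sigma(\varphi)|}$ vertices; (3)
$\varphi$ holds somewhere in an epistemic model. Proposition~\ref{finite} gives
(1)$\Rightarrow$(2), Proposition~\ref{tree} gives (2)$\Rightarrow$(3), and
soundness gives (3)$\Rightarrow$(1). The equivalence of (1) and (3), applied to
negations, is the second claim.

Statement (2) is decidable. Only the atoms in $\varphi$ matter, so there are
finitely many graphs to inspect, and truth in each is computed by reachability.
In particular, $B\preceq C$ fails at $s$ iff some $B$-walk from $s$ reaches an
edge whose label includes $B$ but not $C$.
\end{proof}

\runin{A by-product: embedding into converse PDL.}
Take one atomic program $r_F$ for each $F\subseteq A$. Let
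$\pi_F:=r_F\cup r_F^{-1}$, and let $\pi_\cB$ be the union of the $\pi_F$ such
that $F$ includes a member of $\cB$ (an empty union is $\bot?$). Define a
translation that fixes atoms and commutes with the connectives by
\[
(Cd_\cB\varphi)^\circ:=[\pi_\cB^*]\varphi^\circ,\qquad\quad
(B\preceq C)^\circ:=[\pi_{\{B\}}^*]
\bigwedge_{B\subseteq F,\ C\not\subseteq F}[\pi_F]\bot .
\]

\begin{cor}\label{pdl}
A formula $\varphi$ is satisfiable in an epistemic model iff $\varphi^\circ$ is
satisfiable in converse PDL. For fixed $A$, satisfiability is decidable in
exponential time.
\end{cor}

\begin{proof}
The interpretations of the $\pi_F$ in a PDL model form a graph, and every graph
arises in this way. The translation restates the clauses for $\Vdash$. Now apply
Example~\ref{asgraph} and Proposition~\ref{tree}. For fixed $A$ the translation
has linear size, and satisfiability in converse PDL is decidable in
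deterministic exponential time \cite{Vardi,DG}.
\end{proof}

\section{Reading what others know}\label{dynamics}

A \emph{reading map} $\alpha$ assigns to each agent $a$ a group
$\alpha(a)\ni a$, whose databases $a$ reads. Put
$\alpha(B):=\bigcup_{b\in B}\alpha(b)$. The model $\bS^{!\alpha}$ is $\bS$ with
each $\sim_a$ replaced by $\sim_{\alpha(a)}$, and $[!\alpha]\varphi$ holds at
$s$ iff $\varphi$ holds at $s$ in $\bS^{!\alpha}$. Adding these operators to
$LCd{\preceq}$ and $LD{\preceq}$ gives $LCd{\preceq}!$ and $LD{\preceq}!$.

A \emph{reading event model} $\bE$ is a finite set $E$ with equivalence
relations $\sim_a$ and a reading map $\underline e$ for each $e\in E$, such that
$e\sim_af$ implies $\underline e(a)=\underline f(a)$. The model $\bS\otimes\bE$
has states $(s,e)\in S\times E$, with the atoms of $s$, and
$(s,e)\sim_a(t,f)$ iff $s\sim_{\underline e(a)}t$ and $e\sim_af$. The formula
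$[e]\varphi$ holds at $s$ iff $\varphi$ holds at $(s,e)$. Adding these operators
to $LD{\preceq}$ gives $LD{\preceq}E$.

\runin{Reduction laws.}
Each dynamic system of \cite{BS20} extends its static system by Necessitation
and Distribution for the dynamic operators $[x]$, by the laws
\[
[x]p\leftrightarrow p,\qquad
[x]\neg\varphi\leftrightarrow\neg[x]\varphi,\qquad
[x](\varphi\wedge\psi)\leftrightarrow([x]\varphi\wedge[x]\psi),
\]
and by those instances of the following laws that lie in its language:
\begin{align*}
[!\alpha](B\preceq C)&\leftrightarrow\alpha(B)\preceq\alpha(C), &
[!\alpha]Cd_\cB\varphi&\leftrightarrow
  Cd_{\{\alpha(B):B\in\cB\}}[!\alpha]\varphi,\\
[e](B\preceq C)&\leftrightarrow
 \begin{cases}
 \underline e(B)\preceq\underline e(C)&\text{if } e/B\subseteq e/C,\\
 \bot&\text{otherwise,}
 \end{cases} &
[e]D_B\varphi&\leftrightarrow
  \bigwedge_{f\sim_Be}D_{\underline e(B)}[f]\varphi .
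\end{align*}
We recover Propositions 5.4, 4.6 and 6.3 of \cite{BS20}. The argument, given in
Appendix~\ref{reduction}, is the usual one and is not new.

\begin{cor}\label{dyn}
The logics $LCd{\preceq}!$, $LD{\preceq}!$ and $LD{\preceq}E$ are decidable,
their systems are sound and complete, and each has the same expressive power as
its static base.
\end{cor}

\section{Comparison with other work}\label{comparison}

The logics, the axioms and Theorem~\ref{main} are due to Baltag and Smets
\cite{BS20}. We keep their plan of building a finite structure and then a tree
of histories. Unravelling for distributed knowledge goes back to \cite{FHV}, and
our use of the Induction Rule on a set of reachable types is the classical one
of \cite{KP,HM}. What changes is the structure in the middle, and this has three
effects.
\begin{itemize}
\item Graphs have no conditions linking labels to comparisons. So we need
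neither check such conditions for the canonical structure nor prove soundness
for an auxiliary semantics.
\item The passage to real models takes Lemmas A.4--A.7, Proposition A.8 and
Corollary A.9 in \cite{BS20}, together with bisimulation safety for PDL. Here it
is the single argument of Section~\ref{unfold}, which uses no law about
comparisons.
\item Our edges preserve the formulas $Cd_\cB\psi$ themselves. So no formulas
$D_BCd_\cB\psi$ need to be added to the closure set, and the Truth Lemma has one
modal case for all of $D_B$, $C_B$ and $Cd_\cB$.
\end{itemize}

\smallskip

The nearest earlier simplification is that of W\'ang and \AA gotnes \cite{WA},
who build a tree of canonical paths directly. Our relations on the tree are the
ones they use for $S5$. Their language has neither comparisons nor $Cd_\cB$, and
they handle common knowledge by a Fischer--Ladner closure. Shi \cite{Shi}
treats arbitrary nestings of common and distributed knowledge, without
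comparisons, by a step-by-step construction over such a closure. The recent
work \cite{BS26} on richer data-exchange logics also passes through
quasi-models and unravelling.

\smallskip

Our canonical edges adapt the type models of Baltag and van Benthem's logic of
functional dependence LFD \cite{BvB}, where types are linked when they agree on
the formulas whose free variables lie in a dependence-closed set. LFD has no
fixed-point operator. To accommodate one, we let $Cd_\cB\psi$ be held by each
member of $\cB$ separately. The closed set in Lemma~\ref{existence}, and its use
to refute a comparison, are Armstrong's argument for functional dependencies
\cite{Arm}. Splitting intersections of relations into exact labels is familiar
from Boolean modal logic \cite{LS}. Liang and W\'ang \cite{LW} interpret group
knowledge on graphs labelled by sets of abilities, with distributed knowledge
read along single edges and without comparisons.

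\smallskip

We have not found the walk clause for $B\preceq C$ in the literature. Baltag and
Smets remark that they know of no evident embedding of their logics into a known
decidable logic, and mention extensions of PDL among the candidates.
Corollary~\ref{pdl} supplies one that preserves satisfiability. For LFD, a
reduction to the guarded fragment is given in \cite{vBtCK}; it represents
dependence atoms by fresh predicates subject to extra constraints.

\smallskip

As in \cite{BS20}, the epistemic models we construct are in general infinite,
and we make no claim about the finite model property. Nor do we treat the direct
axiomatizations of dynamic common knowledge that are announced without proof or
conjectured there.

\appendix

\section{Proofs for the static logics}\label{static}

\subsection{From consistent formulas to finite graphs}

Fix one of the three systems and a consistent formula $\varphi$, and let
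$\Sigma:=\Sigma(\varphi)$.

\runin{Types.}
For $s\subseteq\Sigma$, let $\hat s$ be the conjunction of the formulas in $s$
and the negations of those in $\Sigma\setminus s$. Call $s$ a \emph{type} if
$\hat s$ is consistent, and let $V$ be the set of types. The disjunction of all
the $\hat s$ is a tautology, so
\begin{equation}\label{cover}
\vdash\ \bigvee_{s\in V}\hat s .
\end{equation}
For a type $s$ and $\psi\in\Sigma$, we have $\psi\in s$ iff
$\vdash\hat s\to\psi$, and $\psi\notin s$ iff $\vdash\hat s\to\neg\psi$. Hence
types respect the connectives and are closed, within $\Sigma$, under provable
consequence. By \eqref{cover} and the consistency of $\varphi$, some type
contains $\varphi$.

\runin{Held formulas.}
Say that $C\preceq C'$ is \emph{held by} the group $C$, and that $Cd_\cB\psi$ is
\emph{held by} each group $C\in\cB$. If $\theta$ is held by $C$, then
\begin{equation}\label{held}
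\vdash\theta\to D_C\theta
\qquad\text{and}\qquad
\vdash\neg\theta\to D_C\neg\theta .
\end{equation}
The first is Known Superiority or Fixed Point. It makes $\theta$ provably
equivalent to $D_C\theta$, so the second follows by Negative Introspection for
$D_C$.

\runin{The graph.}
The vertices are the types, and $\underline s:=s\cap Prop$. Put $sR_Ft$ iff the
following hold for every group $C\subseteq F$:
\begin{itemize}
\item[(a)] $s$ and $t$ contain the same formulas held by $C$;
\item[(b)] if $(C\preceq C')\in s$, then $C'\subseteq F$.
\end{itemize}
Given (a), condition (b) holds for $s$ iff it holds for $t$. So each $R_F$ is
symmetric, and we have a graph with at most $2^{|\Sigma|}$ vertices.

\begin{lem}[Existence]\label{existence}
For every type $s$ and group $B$ there is a set $F\supseteq B$ such that:
\begin{enumerate}
\item for all groups $C$, we have $(B\preceq C)\in s$ iff $C\subseteq F$;
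\item $sR_Fs$;
\item $\vdash\hat s\to D_B\bigvee\{\hat t: sR_Ft\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the union of all $C$ with $(B\preceq C)\in s$. Then $B\subseteq F$ by
Inclusion, and $(B\preceq F)\in s$ by Additivity. Inclusion and Transitivity now
give $(B\preceq C)\in s$ for every group $C\subseteq F$. This proves part 1.

For part 2, only (b) needs checking. If $C\subseteq F$ and
$(C\preceq C')\in s$, then $(B\preceq C')\in s$ by part 1 and Transitivity, so
$C'\subseteq F$.

For part 3, let $t$ be a type for which $sR_Ft$ fails. Since (b) holds, $s$ and
$t$ disagree on some $\theta\in\Sigma$ held by a group $C\subseteq F$. Let
$\lambda$ be $\theta$ if $\theta\in s$, and $\neg\theta$ otherwise. Then
$\vdash\hat s\to D_C\lambda$ by \eqref{held}, and $\vdash\hat s\to B\preceq C$
by part 1. Knowledge Transfer gives $\vdash\hat s\to D_B\lambda$. As
$\vdash\lambda\to\neg\hat t$, we get $\vdash\hat s\to D_B\neg\hat t$. This holds
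for all such $t$, so part 3 follows from \eqref{cover} and the normality of
$D_B$.
\end{proof}

\begin{lem}[Truth]\label{truth}
For all $\theta\in\Sigma$ and all types $s$, we have $s\Vdash\theta$ iff
$\theta\in s$.
\end{lem}

\begin{proof}
We use induction on $\theta$. Atoms and connectives are immediate.

\smallskip\noindent\emph{Case $\theta=(B\preceq C)$.}
Suppose $\theta\in s$. By (a), $\theta$ belongs to every type on a $B$-walk from
$s$. By (b), every label on that walk then includes $C$. Suppose instead
$\theta\notin s$. Then the loop $(s,F,s)$ from Lemma~\ref{existence} is a
$B$-walk that is not a $C$-walk.

\smallskip\noindent\emph{Case $\theta=Cd_\cB\psi$.}
Let $Y$ be the set of endpoints of $\cB$-walks from $s$. By the induction
hypothesis, $s\Vdash\theta$ iff every $t\in Y$ contains $\psi$.

Suppose $\theta\in s$. Since $\theta$ is held by each member of $\cB$, (a) shows
that every $t\in Y$ contains $\theta$. By Fixed Point, every such $t$ contains
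$\psi$.

Conversely, suppose every $t\in Y$ contains $\psi$, and put
$\eta:=\bigvee_{t\in Y}\hat t$. Then $\vdash\eta\to\psi$. Let $t\in Y$ and
$B\in\cB$, and take $F\supseteq B$ from Lemma~\ref{existence} for $t$ and $B$.
All $R_F$-neighbours of $t$ lie in $Y$, so part 3 gives
$\vdash\hat t\to D_B\eta$. Thus $\vdash\eta\to D_B\eta$ for all $B\in\cB$, and
the Induction Rule gives $\vdash\eta\to\theta$. Since $s\in Y$, it follows that
$\theta\in s$.
\end{proof}

Applying Lemma~\ref{truth} to a type that contains $\varphi$ proves
Proposition~\ref{finite}.

\subsection{From graphs to models}\label{unfold}

\begin{proof}[Proof of Proposition~\ref{tree}]
Let $r$ be a vertex of a graph $\bG$. Let $H$ be the set of walks from $r$, and
write $\last(h)$ for the endpoint of $h\in H$. Join each $h$ to each one-step
extension $(h,F,t)\in H$ by an undirected edge with label $F$. This makes $H$ a
tree. Write $[h,h']$ for the unique path from $h$ to $h'$ in this tree, and
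define
\[
h\sim_ah'\ \text{ iff every label on $[h,h']$ contains $a$},
\qquad\quad \underline h:=\underline{\last(h)} .
\]
Every edge of $[h,h'']$ lies on $[h,h']$ or on $[h',h'']$. So each $\sim_a$ is
an equivalence relation, and we have an epistemic model. In it,
\begin{equation}\label{paths}
h\sim_Bh'\ \text{ iff $[h,h']$ is a $B$-walk},\qquad\quad
h\sim^\cB h'\ \text{ iff $[h,h']$ is a $\cB$-walk}.
\end{equation}
The first equivalence holds by definition. In the second, the relation on the
right is reflexive and transitive and contains each $\sim_B$ with $B\in\cB$, so
it contains $\sim^\cB$. Conversely, each edge of a $\cB$-walk in the tree is a
$\sim_B$-step for some $B\in\cB$.

Next, \emph{$\last$ maps the paths from $h$ onto the walks from $\last(h)$,
preserving labels}. A path is mapped to a walk because each $R_F$ is symmetric.
A walk from $\last(h)$ is the image of the path obtained by appending its steps
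to $h$ one at a time.

We now show by induction on $\theta$ that $h\models\theta$ iff
$\last(h)\Vdash\theta$, for all $h\in H$. Atoms and connectives are immediate.
By \eqref{paths}, $h\models B\preceq C$ iff every path from $h$ that is a
$B$-walk is a $C$-walk. By the preceding paragraph, this says that
$\last(h)\Vdash B\preceq C$. In the same way, the vertices $\last(h')$ with
$h\sim^\cB h'$ are exactly the endpoints of the $\cB$-walks from $\last(h)$, so
the induction hypothesis settles the case $Cd_\cB\psi$. The walk $(r)$ of length
zero is the required state.
\end{proof}

\section{Proofs for the dynamic logics}\label{reduction}

\begin{proof}[Proof of Corollary~\ref{dyn}]
Both updates produce epistemic models, so Necessitation is sound. They preserve
atoms and send each state to exactly one state, so Distribution and the first
three reduction laws are valid. In $\bS^{!\alpha}$ the relation of a group $B$
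is $\sim_{\alpha(B)}$, which gives the two laws for $[!\alpha]$. In
$\bS\otimes\bE$ we have
\[
(s,e)/B\ =\ \big(s/\underline e(B)\big)\times\big(e/B\big).
\]
This gives the law for $[e]D_B$. It also gives the law for comparisons, since
one non-empty product is included in another iff the inclusion holds in each
factor.

All modalities are normal, so provable equivalents may be substituted for one
another. If $\theta$ is static, induction on $\theta$ using the reduction laws
turns $[x]\theta$ into a provably equivalent static formula. Removing the
dynamic operators from the inside out, we compute for each $\varphi$ a static
$\varphi'$ with $\vdash\varphi\leftrightarrow\varphi'$. By soundness the two are
true at the same states, which gives equal expressive power. If $\varphi$ is
valid, then so is $\varphi'$. By Theorem~\ref{main}, $\varphi'$ is then provable,
and hence so is $\varphi$. Finally, the validity of $\varphi$ is decided by
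deciding that of $\varphi'$.
\end{proof}

\end{document}
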